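\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,a4wide,stmaryrd,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\res{\mathop{\hbox{\vrule height 7pt width .3pt depth 0pt\vrule height .3pt width 5pt depth 0pt}}\nolimits}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}

\title[A calibrated essential boundary singularity]{An explicit calibrated current in $\RR^5$ with an essential one-sided boundary singularity}
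\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fleschler's theorem that an area-minimizing $3$-current in $\RR^5$ can have an essential singularity of density $1$, with a flat tangent cone, on a real analytic boundary of multiplicity $2$. Our example is given by a formula, and its boundary is a plane. It is calibrated by an elementary form which is singular along that plane, and the proof uses no regularity theory. The construction works for every boundary multiplicity $Q\geq 2$. We also show that the two-valued function $t\sqrt z$ is Dir-minimizing, a question left open in Fleschler's paper.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Allard's boundary regularity theorem \cite{All}, an area-minimizing current which takes a smooth boundary with multiplicity $1$ is regular near each boundary point of density $1/2$. When the boundary has multiplicity $Q$, the corresponding density is $Q/2$, and one might expect the current to split into $Q$ smooth sheets near such points. Fleschler \cite{Fle25} showed that this fails already for $Q=2$. The purpose of this paper is to prove his theorem by a direct computation.

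We first recall the relevant notion of singularity from \cite[Definition 1.1]{Fle25}.

\begin{definition}\label{d:essential}
Let $T$ be an area-minimizing integral $m$-current in an open set of $\RR^{m+n}$, with $\partial T=Q\cur{\Gamma}$ for an oriented $(m-1)$-dimensional submanifold $\Gamma$. A point $p\in\Gamma$ with $\Theta(T,p)=Q/2$ is an \emph{essential one-sided singularity} if in no ball $\bB_\rho(p)$ can one write
\begin{equation}\label{e:split}
T\res\bB_\rho(p)=\sum_{i=1}^k Q_i\cur{\Sigma_i},
\end{equation}
with each $\Sigma_i$ a smooth minimal submanifold with boundary $\Gamma\cap\bB_\rho(p)$, relatively closed in $\bB_\rho(p)$. The sheets $\Sigma_i$ may intersect or be tangent to one another.
\end{definition}

\begin{result}[Fleschler {\cite[Theorem 1]{Fle25}}]\label{t:main}
In the unit ball $\bB_1\subset\RR^5$ there are a real analytic surface $\Gamma\ni0$ and an area-minimizing integral $3$-current $T$ with $\partial T=2\cur{\Gamma}$, such that $T$ has density $1$ at all points of $\Gamma$ and an essential one-sided singularity at the origin. The tangent cone at the origin is flat.
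\end{result}

\subsection{Historical overview}
The only earlier proof of Theorem \ref{t:main} that we know is the one in \cite{Fle25}, and it is indirect. One solves the Plateau problem for a boundary made of a doubled disk and a piece which is a M\"obius strip near the rim of the disk. The tangent cones along the disk define a two-valued normal map, which is continuous by \cite{Fle24}. A regularity theory for boundaries with corners, developed for this purpose, extends the map continuously to the rim. There its two values are exchanged by the twist of the strip, so it must branch somewhere in the disk. From that paper we borrow the linear model $t\sqrt z$ and the idea that the singularity should be a branch point of the normal map.

Our method is the classical one of calibrations, due to Federer \cite{Fed65} for complex varieties and developed in general by Harvey and Lawson \cite{HL}. The first term of our form \eqref{e:form} is the pull-back of the volume form under the map $(z,y)\mapsto(z,|y|)$, which is the circular projection of \cite{Fle24,Fle25}. By itself this term calibrates open books, that is, sums of half-planes with a common boundary. The second term is what allows the sheets to turn and branch. We do not know of an earlier use of the sum. A different construction of calibrations, for minimal graphs, was recently given by Tsai and Wang \cite{TW}.

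The submanifold we use is the preimage of a holomorphic curve in $\CC\times\mathbb S^2$. Producing submanifolds of zero mean curvature as preimages of complex submanifolds is a known device, see Aprodu, Aprodu and Br\^inz\u{a}nescu \cite{AAB}. Other minimal submanifolds of codimension $2$ built from holomorphic data appear in \cite{Lan,DV}. We therefore claim no novelty for the vanishing of the mean curvature. What matters here is the minimizing property up to the boundary, and the behavior there.

\subsection{Brief description of the example}
Write the points of $\RR^5=\CC\times\RR^3$ as $(z,y)$, with $z=x_1+ix_2$, and let $\Gamma:=\CC\times\{0\}$. Let $\nu:\CC\to\mathbb S^2\subset\CC\times\RR=\RR^3$ be the inverse stereographic projection
\[
\nu(w):=\frac{(2w,\;1-|w|^2)}{1+|w|^2}.
\]
For an integer $Q\geq2$ we set $U:=\CC\times(0,\infty)$ and define
\begin{equation}\label{e:example}
F(w,t):=\big(w^Q,\;t\,\nu(w)\big),\qquad N:=F(U),\qquad T:=F_\sharp\cur{U}.
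\end{equation}
Thus $N$ is a union of half-lines orthogonal to $\Gamma$. Those issuing from $(z,0)$ have the directions $\nu(w)$ with $w^Q=z$, and they are permuted cyclically as $z$ goes around the origin. With $r:=|y|$, the current $T$ is calibrated on $\RR^5\setminus\Gamma$ by
\begin{equation}\label{e:form}
\varphi:=dx_1\wedge dx_2\wedge dr+dy_1\wedge dy_2\wedge dy_3 .
\end{equation}

\subsection{Sketch of the proof}
The reason for these choices is easiest to see in the linear model
\begin{equation}\label{e:linear}
f(z,t):=\sum_{w^2=z}\cur{tw},\qquad (z,t)\in\CC\times(0,\infty).
\end{equation}
For fixed $t$ this function is holomorphic in $z$, and for fixed $z$ it is linear in $t$. Hence it minimizes the horizontal and the vertical part of the Dirichlet energy separately.

To do the same for area, we replace the height $t$ by the distance $r$ from $\Gamma$. Each level set $\{r=t\}$ is the product of $\CC$ and a round sphere, so it is a K\"ahler surface. It meets $N$ in a holomorphic curve, and $N$ crosses it orthogonally. The form $\varphi$ is the K\"ahler form of the level set wedged with $dr$, so it has comass $1$ and restricts to the volume form of $N$. Formula \eqref{e:form} shows that it is closed. Its singularity along $\Gamma$ is harmless, because $r$ can be smoothed without increasing the comass.

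Finally, along the half-line issuing from the origin, the tangent space of $N$ is orthogonal to $\Gamma$. This cannot happen for a sum of smooth sheets with boundary $\Gamma$.

\subsection{Higher multiplicity Allard boundary regularity}
The dimensions in Theorem \ref{t:main} are the least possible. There are no such singularities in codimension $1$, by Hardt and Simon \cite{HS}, or in dimension $2$, by De Lellis, Nardulli and Steinbr\"uchel \cite{DNS}. For $m\geq3$, Fleschler and Resende \cite{FR} proved that if $\Gamma$ is $C^{3,\alpha}$ and the density is $Q/2$ along $\Gamma$, then the boundary singular set is $\HH^{m-3}$-rectifiable. Theorem \ref{t:main} shows that the dimension $m-3$ is optimal. By Corollary \ref{c:higher} below, it is optimal for every $Q\geq2$ even when $\Gamma$ is a linear subspace. None of these regularity results is used in our proofs.

\subsection{Main theorems of this work}
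Theorem \ref{t:main} is the case $Q=2$, restricted to $\bB_1$, of the following statement.

\begin{result}[The explicit example]\label{t:explicit}
Let $Q\geq2$, and let $N$ and $T$ be as in \eqref{e:example}.
\begin{enumerate}[\rm(i)]
\item $N$ is an embedded real analytic $3$-manifold, $T=\cur N$ is a locally integral current, and $\partial T=Q\cur\Gamma$.
\item $T$ is area minimizing in $\RR^5$.
\item $\Theta(T,p)=Q/2$ for every $p\in\Gamma$.
\item The unique tangent cone at $0$ is $Q\cur H$, where $H:=\{(z,te_3):z\in\CC,\ t>0\}$.
\item The origin is an essential one-sided singularity.
\end{enumerate}
\end{result}

Whether the linear model is itself a minimizer is left open in \cite[Section 1.3]{Fle25}. The answer is positive.

\begin{result}[The linear model]\label{t:linear}
The function $f$ in \eqref{e:linear} is Dir-minimizing in $\{|z|<R\}\times(0,R)$ for every $R>0$.
\end{result}

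Besides Theorem \ref{t:main}, the paper \cite{Fle25} contains regularity theorems at corners and a flexible family of singular examples whose boundaries lie on uniformly convex hypersurfaces. We do not reprove those further results, and our flat boundary does not lie on such a hypersurface.

\subsection{Basic definitions}
We follow \cite{Fed} for currents. We write $\bB_\rho(p)$ for open balls, $\bB_\rho:=\bB_\rho(0)$, $\bM$ for mass, and $\omega_m$ for the volume of the unit ball of $\RR^m$. The density of an $m$-current is $\Theta(T,p):=\lim_{\rho\to0}\|T\|(\bB_\rho(p))/(\omega_m\rho^m)$. Its tangent cones at $0$ are the weak limits of its images under $q\mapsto q/\rho$, along sequences $\rho\to0$.

A locally integral current $T$ is \emph{area minimizing} in $\RR^{m+n}$ if
\[
\bM(T\res\bB_R)\leq\bM(T\res\bB_R+S)
\]
for every $R>0$ and every compactly supported integral $m$-current $S$ with $\partial S=0$. Its restriction to $\bB_1$ is then area minimizing in $\bB_1$. An $m$-form has \emph{comass at most $1$} if its absolute value on every orthonormal $m$-tuple is at most $1$.

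We write $w=w_1+iw_2$ and orient $U$ by $dw_1\wedge dw_2\wedge dt$. The half-space $H$ is oriented by $dx_1\wedge dx_2\wedge dy_3$, and $\Gamma$ is oriented as the boundary of $H$.

\section{The calibration}

For $\eps>0$ put $r_\eps:=\sqrt{|y|^2+\eps^2}$ and
\[
\varphi_\eps:=dx_1\wedge dx_2\wedge dr_\eps+dy_1\wedge dy_2\wedge dy_3 .
\]
These forms are smooth and exact on all of $\RR^5$, and they converge pointwise to $\varphi$ on $\RR^5\setminus\Gamma$ as $\eps\to0$.

\begin{lemma}\label{l:comass}
The form $\varphi_\eps$ has comass at most $1$.
\end{lemma}

\begin{proof}
By continuity it is enough to consider a point with $y\neq0$. There $dr_\eps=a\,dr$ with $a=r/r_\eps\in(0,1)$. Complete $dr$ to a positive orthonormal coframe $(\theta_1,\theta_2,dr)$ of $\RR^3$. Then
\[
\varphi_\eps=(a\,dx_1\wedge dx_2+\theta_1\wedge\theta_2)\wedge dr .
\]
Every $3$-plane meets $\ker dr$ in dimension at least $2$, so it has an orthonormal basis $u,v,e$ with $dr(u)=dr(v)=0$. Write $u=(u',u'')$ and $v=(v',v'')$ in $\CC\times\RR^3$. By the Cauchy--Schwarz inequality,
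\[
|\varphi_\eps(u,v,e)|\leq\big(a|u'||v'|+|u''||v''|\big)\,|dr(e)|\leq|u||v|=1. \qedhere
\]
\end{proof}

\section{Construction}

\subsection{The example in $\RR^5$}
Stereographic projection is conformal. With $\lambda:=2/(1+|w|^2)$ and $\nu_j:=\partial\nu/\partial w_j$, the triple $(\nu_1/\lambda,\nu_2/\lambda,\nu)$ is an orthonormal basis of $\RR^3$. It is the standard basis at $w=0$, so it is positively oriented for all $w$. The vectors
\begin{equation}\label{e:derivatives}
\partial_{w_1}F=(Qw^{Q-1},\,t\nu_1),\qquad
\partial_{w_2}F=(iQw^{Q-1},\,t\nu_2),\qquad
\partial_tF=(0,\,\nu)
\end{equation}
are therefore mutually orthogonal. Their squared lengths are $J$, $J$ and $1$, where
\begin{equation}\label{e:jacobian}
J:=|Qw^{Q-1}|^2+t^2\lambda^2 .
\end{equation}
So $J$ is the Jacobian of $F$. On the other hand, $r\circ F=t$ and $\det(t\nu_1,t\nu_2,\nu)=t^2\lambda^2$. Hence on $U$
\begin{equation}\label{e:calibrated}
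F^*\varphi=\big(|Qw^{Q-1}|^2+t^2\lambda^2\big)\,dw_1\wedge dw_2\wedge dt=J\,dw_1\wedge dw_2\wedge dt .
\end{equation}
In other words, $\varphi$ restricts to the volume form of $N$.

\begin{proof}[Proof of Theorem \ref{t:explicit}]
\textbf{(i) The boundary.} On $U$ the map $F$ is an embedding, since $t=|y|$ and $w=\nu^{-1}(y/|y|)$ are smooth functions of the image point. It is smooth on $\overline U$, and proper because $|F|^2=|w|^{2Q}+t^2$. So $T=\cur N$ is locally integral, and $\partial T=F_\sharp\,\partial\cur U$. On $\partial U$ we have $F(w,0)=(w^Q,0)$, a map of degree $Q$ onto $\Gamma$. Thus $\partial T=Q\cur\Gamma$.

\smallskip
\textbf{(ii) Minimality.} Let $S$ be a compactly supported integral $3$-current with $\partial S=0$. Since $\varphi_\eps$ is exact, $S(\varphi_\eps)=0$. By Lemma \ref{l:comass},
\[
\bM(T\res\bB_R+S)\geq(T\res\bB_R+S)(\varphi_\eps)=\int_{N\cap\bB_R}\varphi_\eps .
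\]
The manifold $N$ is disjoint from $\Gamma$. By dominated convergence and \eqref{e:calibrated}, as $\eps\to0$ the right-hand side tends to $\int_{N\cap\bB_R}\varphi=\bM(T\res\bB_R)$.

\smallskip
\textbf{(iii) The density.} Let $p=(z_0,0)$ and $E_\rho:=\{(w,t)\in U:|w^Q-z_0|^2+t^2<\rho^2\}$. By \eqref{e:jacobian},
\[
\|T\|(\bB_\rho(p))=\int_{E_\rho}|Qw^{Q-1}|^2+\int_{E_\rho}t^2\lambda^2 .
\]
The substitution $z=w^Q$ shows that the first integral is $Q$ times the volume of a half-ball of radius $\rho$, that is, $\frac Q2\omega_3\rho^3$. Since $\lambda\leq2$, the second is at most
\[
4\rho^3\,\HH^2\big(\{w:|w^Q-z_0|<\rho\}\big).
\]
This is $o(\rho^3)$, because the sets in braces are bounded and decrease to a finite set as $\rho\to0$.

\smallskip
\textbf{(iv) The tangent cone.} The image of $T$ under $q\mapsto q/\rho$ is $(F_\rho)_\sharp\cur U$, where
\[
F_\rho(w,t):=\rho^{-1}F(\rho^{1/Q}w,\rho t)=\big(w^Q,\;t\,\nu(\rho^{1/Q}w)\big).
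\]
As $\rho\to0$ these maps converge in $C^1_{\rm loc}(\overline U)$ to $F_0(w,t):=(w^Q,te_3)$, and $|F_\rho|^2=|w|^{2Q}+t^2$ does not depend on $\rho$. Hence the currents converge to $(F_0)_\sharp\cur U=Q\cur H$.

\smallskip
\textbf{(v) The singularity.} Suppose that \eqref{e:split} holds in some ball $\bB_\rho$, and let
\[
A_i:=\{q\in N\cap\Sigma_i:\ T_qN=T_q\Sigma_i\}.
\]
By \eqref{e:split}, $\HH^3$-almost every point of $N\cap\bB_\rho$ lies on some $\Sigma_i$. Two $3$-dimensional $C^1$ submanifolds have the same tangent space at $\HH^3$-almost every common point, so the sets $A_i$ cover almost all of $N\cap\bB_\rho$. They are finitely many and relatively closed, so they cover all of it.

Consider the points $q_t:=F(0,t)=(0,te_3)$ for $0<t<\rho$. Since $Q\geq2$, formula \eqref{e:derivatives} gives $T_{q_t}N=\{0\}\times\RR^3$. Some $A_i$ contains $q_t$ for a sequence $t\to0$, and continuity of the tangent spaces of $\Sigma_i$ yields $T_0\Sigma_i=\{0\}\times\RR^3$. But $\partial\Sigma_i=\Gamma\cap\bB_\rho$, so $T_0\Sigma_i$ contains $\Gamma=\CC\times\{0\}$. This is a contradiction.
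\end{proof}

This completes the proof of Theorem \ref{t:main}.

\begin{remark}
The obstruction to splitting $T$ is also topological. The manifold $N\cap\bB_\rho$ is connected, being the image of the convex set $\{|w|^{2Q}+t^2<\rho^2,\ t>0\}$. Let $S$ be any integral $3$-current in $\bB_\rho$ with $\spt S\subset\spt T=N\cup\Gamma$ and $\spt\partial S\subset\Gamma$. By the constancy theorem and $\HH^3(\Gamma)=0$, we have $S=jT$ in $\bB_\rho$ for an integer $j$. Thus $\partial S=jQ\cur\Gamma\neq\cur\Gamma$. So near the origin the support of $T$ contains no sheet with boundary $\cur\Gamma$, however irregular.
\end{remark}

\begin{remark}\label{r:regular}
The origin is the only singular point. If $z_0\neq0$, then $J>0$ at the $Q$ points $(w,0)$ with $w^Q=z_0$, so $F$ is an embedding up to the boundary near each of them. Near $(z_0,0)$ the current $T$ is therefore a sum of $Q$ smooth sheets with boundary $\Gamma$. They are disjoint away from $\Gamma$, and their tangent half-spaces $\Gamma+\RR^+(0,\nu(w))$ are distinct.
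\end{remark}

\subsection{Higher dimension and codimension}

\begin{corollary}\label{c:higher}
Let $m\geq3$, $n\geq2$ and $Q\geq2$. There is an area-minimizing $m$-current in $\RR^{m+n}$ whose boundary is an $(m-1)$-plane with multiplicity $Q$, whose density is $Q/2$ at every boundary point, and whose essential one-sided singularities form an $(m-3)$-plane.
\end{corollary}

\begin{proof}
Take $T':=T\times\cur{\RR^{m-3}}$ in $\RR^5\times\RR^{m-3}\times\RR^{n-2}$. Its boundary is $Q\cur{\Gamma\times\RR^{m-3}}$, and its density there is $Q/2$ by (iii) and Fubini's theorem.

Let $ds$ be the volume form of the factor $\RR^{m-3}$. Every $m$-plane has an orthonormal basis whose first three vectors are orthogonal to that factor, so $\varphi_\eps\wedge ds$ has comass at most $1$ by Lemma \ref{l:comass}. The proof of (ii), with this form, shows that $T'$ is area minimizing.

The proof of (v) applies at each point of $\{0\}\times\RR^{m-3}$, because the tangent space of $N\times\RR^{m-3}$ along $\{q_t\}\times\RR^{m-3}$ is independent of $t$ and does not contain $\Gamma$. At all other boundary points $T'$ splits into smooth sheets, by Remark \ref{r:regular}.
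\end{proof}

\section{The linear problem}

This section is independent of the previous two. We use the conventions of \cite{DS}. Let $\mathcal G$ be the metric on $\mathcal A_2(\RR^2)$, and fix a countable dense set $\{P_i\}$ containing $2\cur0$. For a two-valued Sobolev function $u$, traces are determined by those of the scalar functions $\mathcal G(u,P_i)$. Moreover $|Du|^2=\sum_j|\partial_ju|^2$, where $|\partial_ju|=\sup_i|\partial_j\mathcal G(u,P_i)|$. We write $|u|:=\mathcal G(u,2\cur0)$.

We need one known fact \cite{Alm,Spa}: the function $g(z):=\sum_{w^2=z}\cur w$ minimizes the Dirichlet energy in the unit disk $D$ among all functions in $W^{1,2}(D,\mathcal A_2(\RR^2))$ with the same trace.

\begin{proof}[Proof of Theorem \ref{t:linear}]
Since $f$ is homogeneous, we may take $R=1$. Let $u\in W^{1,2}(D\times(0,1),\mathcal A_2(\RR^2))$ have the same trace as $f=tg$. We apply Fubini's theorem for Sobolev functions to the countably many functions $\mathcal G(u,P_i)$.

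For almost every $t$, the slice $u(\cdot,t)$ is a Sobolev function with the same trace as $tg$. The latter is Dir-minimizing, so
\[
\int_D|D_zu(z,t)|^2\,dz\geq\int_D|D_zf(z,t)|^2\,dz .
\]
For almost every $z$, the function $t\mapsto|u(z,t)|$ is absolutely continuous, with values $0$ at $t=0$ and $|g(z)|$ at $t=1$. By the Cauchy--Schwarz inequality,
\[
\int_0^1|\partial_tu(z,t)|^2\,dt\geq|g(z)|^2=\int_0^1|\partial_tf(z,t)|^2\,dt .
\]
Integrating the first inequality in $t$ and the second in $z$, and adding, we get $\int|Du|^2\geq\int|Df|^2$.
\end{proof}

In particular, $f$ is an explicit Dir-minimizer on the half-space which vanishes on the boundary and is homogeneous of degree $3/2$. The existence of such a minimizer of some degree greater than $1$ was obtained in \cite{Fle25} by a blow-up argument.

\end{document}
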